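\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}
\title{Random attractors and null recurrence\\ for diffusions with degeneracies in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffusion on a cube that leaves every face invariant. Bakhtin, Raqu\'epas and Young classified its long-term behavior in dimensions 1 and 2 under boundary hyperbolicity assumptions. We give the classification in dimension 3, for noise that is elliptic in logarithmic coordinates. A transient diffusion selects one of finitely many attracting faces, cycles and randomly branching networks, and we compute the limit set of its empirical measures. For a recurrent diffusion we compute the critical moment of the return time. In contrast with lower dimensions, null recurrence holds on an open set of coefficients, and the boundary Lyapunov exponents do not determine the type of the diffusion. We also prove their conjecture on attracting faces, in every dimension, for noise that is elliptic along each face.

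\medskip
\noindent\textit{MSC 2020}\quad 37A25, 37H30, 60J60

\noindent\textit{Keywords}\quad degenerate diffusion, heteroclinic network, fluid limit, null recurrence
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large-time statistics of a diffusion on a cube all of whose faces are invariant. The noise is nondegenerate along each face and vanishes in the transversal directions. Processes of this kind model the composition of a population or of a reaction network. A face then stands for the absence of some constituents, and the question is whether any of them are lost, and in what manner.

Every face carries at most one invariant probability measure, and each of these measures has transversal Lyapunov exponents. Bakhtin, Raqu\'epas and Young \cite{BRY} proved that in dimensions 1 and 2, away from critical cases, these finitely many numbers determine the behavior. The diffusion is positive recurrent, or it selects at random an attracting vertex or edge, or it is drawn to a cycle of saddles along which time averages diverge. They left open the classification in higher dimensions, and whether it involves further scenarios.

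We give the classification in dimension 3. Besides attracting faces and cycles there is a third kind of attractor, a network in which the trajectory makes infinitely many random choices. If there is no attractor, the diffusion is recurrent, and an explicit exponent $\kappa$ tells which moments of the return time are finite.

Two features of the low-dimensional picture are lost. First, $\kappa<1$ on an open set of coefficients, so null recurrence is a robust scenario. Second, the Lyapunov exponents no longer suffice. We exhibit three diffusions with the same ergodic measures on the boundary and the same exponents, of which one is transient, one null recurrent and one positive recurrent. On the other hand, we prove in every dimension the conjecture of \cite{BRY} that an attracting face is selected with positive probability.

In logarithmic coordinates and on large scales, the diffusion follows piecewise linear paths. This point of view, and the treatment of random branching, come from the work of Malyshev and Ignatyuk on random walks in orthants; Section~\ref{sec:existing} describes this and other connections. In dimension 3 the directions of these paths move on a sphere, and a Poincar\'e--Bendixson argument describes them all. Fluctuations around the paths also matter. Near a repelling periodic path they can make the return time heavy-tailed, and we construct a Lyapunov function that detects this.

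Our ellipticity assumption in dimension 3 is stronger than the irreducibility and H\"ormander conditions used in \cite{BRY}. We do not obtain a classification in dimension 4 or higher.

\section{Main results}

\subsection{Setup}

Let $X$ solve the Stratonovich equation
\[
 dX=\sigma_0(X)\,dt+\sum_{k=1}^{k_0}\sigma_k(X)\circ dW_k
\]
on $\X=[0,1]^d$, and let $\mu_t=\frac1t\int_0^t\delta_{X(u)}\,du$. Convergence of measures means weak convergence on $\X$.

Faces are relatively open, and the interior $\X^\circ$ counts as a face. The sign vector $\epsilon(F)$ of a face has $\epsilon_i=-1$ if $x_i=0$ on $F$, $\epsilon_i=1$ if $x_i=1$ on $F$, and $\epsilon_i=0$ otherwise. The coordinate $i$ is \emph{frozen} in the first two cases and \emph{free} in the third.

\begin{assumption}[{\bf Smoothness and invariance}]\label{a1}
The vector fields $\sigma_k$ are $C^\infty$ near $\X$ and tangent to every face.
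\end{assumption}

In the coordinates $y_i=\ln\frac{x_i}{1-x_i}$, the process then satisfies an It\^o equation
\[
 dY=\ell(X)\,dt+s(X)\,dW
\]
with $\ell$ and $s$ smooth on the closed cube. Every smooth pair $(\ell,s)$ arises in this way. We write $L$ for the generator.

\begin{assumption}[{\bf Ellipticity}]\label{a2}
The matrix $a=ss^{\mathsf T}$ is positive definite at every point of $\X$.
\end{assumption}

Each face $F$ carries at most one invariant probability measure $\pi_F$. If there is one, we call $F$ \emph{ergodic} and define its \emph{velocity} $v_F=\int\ell\,d\pi_F$. Every invariant probability measure is a mixture of the $\pi_F$.

The free components of $v_F$ vanish, and the numbers $-\epsilon_i(F)v_{F,i}$ for frozen $i$ are the transversal Lyapunov exponents. Put
\[
 C_F=\{z\in\R^d:\operatorname{sgn}z_i=\epsilon_i(F)\text{ for all }i\}.
\]
An ergodic boundary face is \emph{attracting} if $v_F\in C_F$, that is, if all its exponents are negative.

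\begin{assumption}[{\bf Hyperbolicity of faces}]\label{a3}
All transversal Lyapunov exponents of ergodic boundary faces are nonzero.
\end{assumption}

\subsection{Dimension 3}

Let $d=3$. The cones $C_F$ of vertices, edges and squares are called \emph{octants}, \emph{walls} and \emph{axes}. An axis is an open half-line, and $e_F$ is its unit vector. We use the same adjectives for a face and its cone.

A \emph{fluid path} is a Lipschitz path $z$ in $\R^3\setminus\{0\}$ such that, for almost every $t$, the face $F(t)$ with $z(t)\in C_{F(t)}$ is ergodic and $\dot z(t)=v_{F(t)}$. Its occupation measure is $m(t)=\int_0^t\pi_{F(u)}\,du$.

A wall is \emph{sliding} if the velocities of both adjacent octants point towards it, \emph{repelling} if both point away from it, and \emph{crossing} otherwise. An edge is ergodic exactly when it is sliding \cite[Theorem~2.2]{BRY}. Crossing edges have a direction, and a \emph{circuit} is a simple directed cycle of crossing edges.

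Given a circuit, start in the plane of one of its walls and move with the velocity of the next vertex to the plane of the next wall. Continue once around, allowing times of either sign. This defines a linear map $M$ of the plane, the \emph{return matrix}.

An \emph{orbit} is a fluid path that follows a circuit, meets no axis, and is multiplied by a number $\lambda>0$ in one turn. We identify it with the cone it spans. The \emph{multiplier} $\lambda$ is an eigenvalue of $M$; let $\lambda'$ be the other one. The orbit is \emph{stable} if $\lambda'<\lambda$, \emph{unstable} if $\lambda'>\lambda$, and \emph{expanding} if $\lambda>1$.

\begin{assumption}[{\bf Hyperbolicity of circuits}]\label{a4}
Every return matrix has two distinct eigenvalues, and no orbit has multiplier $1$.
\end{assumption}

If a circuit bounds a square, its eigenvalues are $1$ and the stability index $\Pi$ of \cite{BRY}. This index is the product, over the four saddles, of the contraction rate divided by the expansion rate. Thus $\Pi\ne1$.

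An \emph{exit} of a square $F$ is a vertex or ergodic edge that is attracting for the diffusion restricted to $\bar F$. We use the following form of the two-dimensional classification.

\begin{theorem}[{\cite[Theorems 2.5, 2.6, 2.9]{BRY}}]\label{thm:2d}
Under Assumptions \ref{a1}--\ref{a4}, every square $F$ is of exactly one of the following types.
\begin{enumerate}[\rm(i)]
\item \emph{Branching}: $F$ has an exit. From each $x\in F$, the measures $\mu_t$ converge almost surely to $\pi_G$ for a random exit $G$, and each exit has a positive probability $h_G(x)$.
\item \emph{Spiral}: $F$ is bounded by a circuit with $\Pi>1$.
\item $F$ is ergodic.
\end{enumerate}
\end{theorem}

Let $G$ be an exit of a square $F$. The \emph{branch} $\beta=(F,G)$ is the fluid path that leaves $e_F$ with velocity $v_G$, followed until it next meets a branching axis. It is unique by Lemma~\ref{lem:local}. If it does meet such an axis, at a point $\rho_\beta e_{F'}$, we call it a \emph{connection}.

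\begin{assumption}[{\bf No saddle connections}]\label{a5}
Every connection arrives at its final axis through a wall, rather than from an octant.
\end{assumption}

This wall belongs to an ergodic edge $E$ of $F'$ that is not an exit. By Proposition~\ref{prop:p}, for each exit $G'$ of $F'$ the function $h_{G'}(x)$ has a limit $p(E,F',G')>0$ as $x\in F'$ tends to a point of $E$, and the limit does not depend on that point.

Define matrices indexed by the connections as follows. If $\beta$ arrives at $F'$ through $E$, put
\[
 P(\beta,\beta')=p(E,F',G')\quad\text{for }\beta'=(F',G'),\qquad P_\alpha(\beta,\beta')=P(\beta,\beta')\rho_{\beta'}^\alpha ,
\]
and let all other entries be zero. A \emph{class} is a strongly connected component of $P$ that contains a loop. A class $\cC$ is \emph{closed} if $P|_\cC$ is stochastic. It then has a stationary distribution $\varpi$, and we put
\[
 \gamma_\cC=\sum_{\beta\in\cC}\varpi(\beta)\ln\rho_\beta .
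\]

The set $\cA$ of \emph{attractors} is finite. It consists of the attracting faces, the stable expanding orbits, and the closed classes with $\gamma_\cC>0$. The \emph{return exponent} $\kappa$ is the smallest of the numbers
\begin{align*}
 &\sup\{\alpha>0:\spr(P_\alpha|_\cC)<1\}&&\text{over classes }\cC\notin\cA,\\
 &\ln(\lambda'/\lambda)/\ln\lambda&&\text{over unstable expanding orbits}.
\end{align*}
Here $\spr$ is the spectral radius, and $\kappa=\infty$ if the list is empty.

\begin{assumption}[{\bf Hyperbolicity of the network}]\label{a6}
We have $\gamma_\cC\ne0$ for every closed class, and $\kappa\neq1$.
\end{assumption}

The function $\ln\spr(P_\alpha|_\cC)$ is convex in $\alpha$. At $\alpha=0$ it is negative if $\cC$ is not closed, and it vanishes with derivative $\gamma_\cC$ if $\cC$ is closed. Hence $\kappa>0$. Moreover, for $\cC\notin\cA$ the spectral radius is less than $1$ for positive $\alpha$ below the supremum, and greater than $1$ above it.

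Each attractor $A$ has a family of fluid paths issuing from the origin. For a face it is the ray $tv_A$. For an orbit it consists of the orbit, continued backwards to the origin, and its rescalings. For a class it consists of all paths from the origin that are concatenations of rescaled connections in the class.

Let $D_A$ be the set of directions $z/|z|$ on these paths. Let $S_A$ be the union of the closed faces whose cones they meet, and let $\Gamma_A$ be the closure of the set of their measures $m(t)/t$. Thus $\Gamma_A=\{\pi_A\}$ for a face, and $\Gamma_A$ is a closed polygon for an orbit. Finally, put
\[
 B_A=\bigl\{|Y(t)|\to\infty\ \text{ and }\ \operatorname{dist}(Y(t)/|Y(t)|,D_A)\to0\bigr\}.
\]

\begin{theorem}[Complete classification]\label{thm:main}
Let $d=3$ and suppose that Assumptions \ref{a1}--\ref{a6} hold. Exactly one of the following cases occurs, and its conclusions hold for every starting point in $\X^\circ$.
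\begin{enumerate}[\rm I.]
\item $\cA\ne\emptyset$. The events $B_A$, $A\in\cA$, are disjoint and have positive probabilities with sum $1$. Almost surely on $B_A$, the set of limit points of $X(t)$ is $S_A$ and that of $\mu_t$ is $\Gamma_A$. In particular, $\mu_t$ converges on $B_A$ if and only if $A$ is a face.
\item $\cA=\emptyset$ and $\kappa>1$. The diffusion is positive recurrent. Almost surely, $\mu_t$ converges to an invariant measure with a positive density on $\X^\circ$.
\item $\cA=\emptyset$ and $\kappa<1$. The diffusion is null recurrent. Almost surely, the trajectory is dense in $\X$, all limit points of $\mu_t$ are concentrated on $\partial\X$, and $\mu_t$ does not converge.
\end{enumerate}
In cases {\rm II} and {\rm III}, fix $\alpha>0$ and let $\tau_K$ be the hitting time of a sufficiently large ball $K=\{|y|\le R_0\}$. For starting points outside $K$, the moment $\ee\tau_K^\alpha$ is finite if $\alpha<\kappa$ and infinite if $\alpha>\kappa$.
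\end{theorem}

\subsection{What extends beyond dimension 2}

The next theorem shows that neither case III nor the probabilities $p(E,F,G)$ can be removed from the classification.

\begin{theorem}[New scenarios]\label{thm:ex}
Let $d=3$.
\begin{enumerate}
\item For each $\kappa_0\in(0,\infty)\setminus\{1\}$ there is a diffusion satisfying Assumptions \ref{a1}--\ref{a6} with $\cA=\emptyset$ and $\kappa=\kappa_0$. Every diffusion whose smooth coefficients $(\ell,a)$ are uniformly close to its coefficients also satisfies the assumptions, with $\cA=\emptyset$ and $\kappa$ close to $\kappa_0$. In particular, null recurrence holds on a nonempty open set.
\item There are three diffusions satisfying Assumptions \ref{a1}--\ref{a6}, with the same ergodic measures on $\partial\X$ and the same transversal Lyapunov exponents, that belong to cases {\rm I}, {\rm II} and {\rm III} respectively.
\end{enumerate}
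\end{theorem}

The last result proves Conjecture~8.1 of \cite{BRY} under the relative ellipticity condition suggested there. It needs neither Assumption~\ref{a2} nor any hyperbolicity of the other faces.

\begin{theorem}[Attracting faces]\label{thm:faces}
Let $d\ge1$. Suppose that Assumption~\ref{a1} holds and that $\sigma_1,\dots,\sigma_{k_0}$ span the tangent space of each face at each of its points. Let $F$ be an attracting face. From every starting point in $\X^\circ$, with positive probability, $\mu_t\to\pi_F$ and the set of limit points of $X(t)$ is $\bar F$.
\end{theorem}

In Sections \ref{sec:fluid}--\ref{sec:complete} we take $d=3$ and impose Assumptions \ref{a1}--\ref{a6}. The positive constants $c$ and $C$ may change from line to line.

\section{Fluid limits}\label{sec:fluid}

\subsection{Convergence to fluid paths}

Let $f$ be a function on an ergodic face $G$ with bounded first and second $y$-derivatives. Then
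\begin{equation}\label{eq:zero}
 \int Lf\,d\pi_G=0 .
\end{equation}
Indeed, for the stationary process $f(Y(t))/t$ tends to $0$ in probability and to the integral almost surely.

Put $\phi_i^\pm=1+\ln(1+e^{\pm y_i})$. The function $L\phi_i^\pm$ extends smoothly to $\X$. It equals $\pm\ell_i$ where $y_i=\pm\infty$ and vanishes where $y_i=\mp\infty$.

Let $O$ be a vertex of a square $F$. Among the $\phi_i^\pm$ with $i$ free in $F$, let $\phi$ and $\phi'$ be the two that are infinite at $O$. Put $\psi_O=\phi\phi'/(\phi+\phi')$. Then
\[
 L\psi_O=\theta^2L\phi+(1-\theta)^2L\phi'+O\bigl((\phi+\phi')^{-1}\bigr),\qquad \theta=\frac{\phi'}{\phi+\phi'} .
\]
If $O$ is a sink within $F$, let $g_O$ be the extension of $L\psi_O$ to $\X$ by lower limits. If $O$ is a source within $F$, extend $-L\psi_O$ instead.

The function $g_O$ is bounded and lower semicontinuous, $g_O(O)>0$, and $g_O$ is continuous at all other points of $\bar F$. On any other face $G\subset\bar F$ it is, up to sign, the generator of $G$ applied to the restriction of $\psi_O$. So $\int g_O\,d\pi_G=0$ by \eqref{eq:zero}.

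\begin{lemma}\label{lem:balance}
Let $F$ be an edge or a square, and let $\nu$ be an invariant probability measure on $\bar F$. Suppose that $\int L\phi_i^\pm\,d\nu=0$ for all free $i$. If $F$ is a square, suppose also that $\int g_O\,d\nu\le0$ for its sinks and sources. Then $F$ is ergodic and $\nu=\pi_F$.
\end{lemma}

\begin{proof}
Write $\nu=\sum_Gw_G\pi_G$. Let $S$ be a face of $F$ obtained by freezing one more coordinate $i$. By \eqref{eq:zero}, the first hypothesis says that
\begin{equation}\label{eq:balance}
 \sum_{G\subset\bar S}w_Gv_{G,i}=0 .
\end{equation}
If $F$ is an edge, both endpoints therefore have weight zero.

Let $F$ be a square. The second hypothesis gives weight zero to sinks and sources. Suppose that a saddle $O$ has positive weight, and let $S$ be the side along which $O$ attracts. Then $S$ is not ergodic, and $O$ repels transversally to $S$. By \eqref{eq:balance}, the other endpoint of $S$ has positive weight and attracts transversally to $S$. It is therefore a saddle that repels along $S$.

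Repeating the argument, we find that $F$ is bounded by a circuit. Multiplying the four relations \eqref{eq:balance} gives $\Pi=1$, a contradiction. So all vertices have weight zero. By \eqref{eq:balance} and Assumption~\ref{a3}, so do all sides.
\end{proof}

For $R>0$ put
\[
 Z^R(t)=\frac1R\Bigl(Y(0)+\int_0^{Rt}\ell\,du+\int_0^{Rt}s\,dW\Bigr),\qquad m^R(t)=\frac1R\int_0^{Rt}\delta_{X(u)}\,du .
\]
We allow infinite initial coordinates, both here and for fluid paths. Convergence of paths means convergence of the initial points in $[-\infty,\infty]^3$ and locally uniform convergence of the increments.

Let $\mathcal M_1,\mathcal M_2,\dots$ list the components of $\int s\,dW$ and the It\^o martingales of the monomials in $x$, of the $\phi_i^\pm$ and of the $\psi_O$. We omit the last two kinds when they involve an infinite coordinate. Each martingale has a bounded integrand. A sequence of scales $R_n\to\infty$, starting points and sample paths is \emph{typical} if $\sup_{t\le TR_n}|\mathcal M_j(t)|=o(R_n)$ for all $j$ and $T$.

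\begin{proposition}\label{prop:fluid}
Every typical sequence has a subsequence along which $(Z^{R_n},m^{R_n})$ converges to a pair $(z,m)$. On each interval where $z\ne0$, the limit $z$ is a fluid path and $dm=\pi_{F(t)}\,dt$.
\end{proposition}

\begin{proof}
Compactness gives a limit with $m(t)=\int_0^t\nu_u\,du$ and $\dot z=\int\ell\,d\nu_t$. For almost every $t$, It\^o's formula gives $\int Lf\,d\nu_t=0$ for all polynomials $f$, hence for all $f\in C^2(\X)$. So $\nu_t$ is invariant \cite[Theorem~4.9.17]{EK}.

A nonzero coordinate of $z$ forces the corresponding coordinate of $X$ to converge to $0$ or $1$. Thus $\nu_t$ is supported on $\overline{F(t)}$, which settles the case where $F(t)$ is a vertex.

For finite coordinates, $\phi_i^\pm(Y)/R_n$ converges to $\max(\pm z_i,0)$, and the derivative of this limit is $\int L\phi_i^\pm\,d\nu_t$. Similarly $\psi_O(Y)/R_n$ converges to a Lipschitz function of $t$. By lower semicontinuity, its derivative, taken with the sign used in $g_O$, is at least $\int g_O\,d\nu_t$.

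For the free coordinates of $F(t)$, all these limits vanish at time $t$. A Lipschitz function has derivative zero almost everywhere on its zero set. So Lemma~\ref{lem:balance} applies to $\nu_t$ for almost every $t$.
\end{proof}

\begin{corollary}\label{cor:wop}
Let $\Xi\subset[-\infty,\infty]^3$ be compact. Suppose that a statement about the scale, starting point and sample path holds for large $n$ along every typical sequence for which $Z^{R_n}(0)$ accumulates only in $\Xi$. Then, for large $R$ and $Z^R(0)$ in a neighborhood of $\Xi$, it fails with probability at most $e^{-cR}$.
\end{corollary}

\begin{proof}
Let $\Omega_{R,k}$ be the event that $|\mathcal M_j(t)|\le R/k$ for all $j\le k$ and $t\le kR$. There is $k$ such that the statement holds on $\Omega_{R,k}$ whenever $R\ge k$ and $Z^R(0)$ is within $1/k$ of $\Xi$, in a fixed metric on $[-\infty,\infty]^3$. Otherwise the counterexamples would form a typical sequence. The exponential martingale inequality bounds the probability of the complement of $\Omega_{R,k}$.
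\end{proof}

We then say that the statement holds \emph{with overwhelming probability} (w.o.p.) at scale $R$. For example, fix a tolerance and a time interval on which the relevant fluid paths avoid the origin. W.o.p., $(Z^R,m^R)$ is within that tolerance of one of them.

\subsection{Geometry of fluid paths}

Near the axis of a square, we write $\hat z$ for the projection of $z$ onto the two free coordinates.

\begin{lemma}\label{lem:local}
A fluid path passes immediately through a crossing wall. It stays in a sliding wall until it reaches an axis or the origin. It can be on a repelling wall only at its initial time.

As long as the frozen coordinate of a square $F$ keeps the sign it has on $C_F$, the following hold.
\begin{enumerate}[\rm(i)]
\item If $F$ is branching, $\hat z$ consists of a bounded number of segments and vanishes at most once. It leaves $0$ along the ray spanned by $\hat v_G$ for an exit $G$.
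\item If $F$ is spiral, then $|\hat z(t)|\ge ct$.
\item If $F$ is ergodic, $\hat z$ reaches $0$ within time $C|\hat z(0)|$ and stays there.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a wall in $\{z_i=0\}$. In the three cases, respectively, $\dot z_i$ has a constant sign near it, $|z_i|$ decreases whenever it is nonzero, or $|z_i|$ increases. This proves the claims about walls.

Suppose that $F$ is bounded by a circuit. Since $\Pi\neq1$, we can choose positive weights on the four half-lines so that the resulting function, linear on each quadrant, is strictly monotone along $\hat z$ away from $0$. It increases if $\Pi>1$ and decreases if $\Pi<1$. A nonergodic axis is occupied only for a null set of times. This gives (ii), and (iii) in this case.

Otherwise $\hat z$ cannot go around the origin. So it has a bounded number of segments on every interval where it is nonzero. If such an interval begins at a zero, its first segment is a ray $t\hat v_G$ in the cone of $G$. Then $G$ is an exit and $\hat z$ never returns, which gives (i). If there is no exit, each segment lasts at most a constant times its initial distance from $0$. This gives (iii).
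\end{proof}

\begin{lemma}\label{lem:PB}
Let $z$ be a maximal fluid path that meets no branching axis at positive times. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item It eventually moves with velocity $v_F$ in the cone of an attracting face $F$.
\item It reaches the origin along a ray in some $C_F$ spanned by $-v_F$.
\item Its direction approaches an orbit. This orbit is stable unless $z$ lies on it.
\end{enumerate}
In case {\rm(c)} the path reaches the origin in finite time if the multiplier is less than $1$.
\end{lemma}

\begin{proof}
Suppose that $z$ enters a sliding wall or an ergodic axis, or crosses only finitely many walls after some positive time. Then Lemma~\ref{lem:local} shows that it has a last segment, which gives (a) or (b).

It remains to consider infinitely many crossings before any such entry. Paths through octants and crossing walls are unique in both time directions. So the radial projection of this part of $z$ to the sphere is periodic or simple. It crosses each wall transversally and always in the same direction. By the Jordan curve theorem, its successive intersections with a given wall are monotone.

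The wall through which a path leaves an octant is determined by the sign of a linear function of the entry point. By monotonicity, the next wall is eventually a function of the current one. The itinerary thus becomes periodic, with each wall crossed at most once per period. An octant has only three walls, so it too is visited at most once per period. Hence $z$ eventually follows a circuit.

The return matrix has positive determinant. Indeed, straight-line motion with velocity $v$ preserves the orientation that $v$ induces on transversal planes, and the two velocities at a crossing wall induce the same orientation. The successive crossing points $M^nz_0$ stay in a quadrant, so both eigenvalues are positive. They are distinct, so $\lambda^{-n}M^nz_0$ converges to an eigenvector $e$ with some eigenvalue $\lambda$. It is the larger eigenvalue unless $z_0=e$.

The broken line that follows the circuit from $e$ has nonnegative durations. If they all vanish, then $e$ lies on an axis, $\lambda=1$, and the durations along $z$ decay geometrically. So $z$ spirals into that axis in finite time. By Lemma~\ref{lem:local} the axis is ergodic, and this case was treated above.

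Otherwise the broken line is a fluid path. If it met an axis, it would leave along a segment and later arrive at another point of an axis from an octant. It leaves both axes along segments, so both would be branching. This contradicts Assumption~\ref{a5}. Hence the broken line is an orbit. Backward uniqueness shows that $z$ lies on it if $z_0=e$.
\end{proof}

Let $\cU$ be the union of the spiral axes and the unstable expanding orbits. Let $\cK$ be the closure of the union of all other orbits, the cones spanned by the branches, and the rays in the cones $C_F$ spanned by $\pm v_F$. By the two lemmas, $\cK$ is disjoint from $\cU$, and a fluid path starting outside $\cU$ never meets $\cU$.

The sets $D_A$ are compact and pairwise disjoint. This follows from forward uniqueness off the axes, because a closed class that meets an axis contains all branches leaving it.

\section{Local behavior near walls, axes and unstable orbits}

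\subsection{First integrals and trapping}

Let $G$ be a vertex, or a crossing or sliding edge. A \emph{first integral} near $C_G$ is a continuous function $J$ that is linear on each octant whose closure contains $C_G$, and constant along fluid paths near $C_G$.

\begin{lemma}\label{lem:integral}
Let $J$ be a first integral near $C_G$. As long as the frozen coordinates of $G$ satisfy $\epsilon_jY_j\ge b$, we have
\[
 J(Y(t))-J(Y(0))=\int_0^tk(Y)^{\mathsf T}s(X)\,dW+O(1+te^{-b}).
\]
Here $k$ is bounded, and $k-\nabla J\to0$ as the distance to the coordinate planes tends to infinity.
\end{lemma}

\begin{proof}
For a vertex, apply It\^o's formula to $J$. For an edge with free coordinate $1$, write $J=j_2y_2+j_3y_3+j^\pm y_1$ for $\pm y_1\ge0$. Regard the coefficients on the edge as functions of $y_1$, and put $g=j_2\ell_2+j_3\ell_3$. Then $j^\pm\ell_1(\pm\infty)+g(\pm\infty)=0$.

After a reflection we may assume that $\ell_1(+\infty)<0$. Define
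\[
 \chi'(y)=e^{-\Theta(y)}\int_y^\infty\frac{2g}{a_{11}}e^{\Theta},\qquad \Theta(y)=\int_0^y\frac{2\ell_1}{a_{11}} .
\]
Then $\frac12a_{11}\chi''+\ell_1\chi'=-g$. If the edge is sliding, $e^\Theta/a_{11}$ is proportional to its invariant density and $\int g\,d\pi_G=0$. We may then replace $\int_y^\infty$ by $-\int_{-\infty}^y$.

The coefficients converge exponentially as $y_1\to\pm\infty$. It follows in both cases that $\chi'\to j^\pm$ exponentially and that $\chi''$ is bounded. Thus $\tilde J=j_2y_2+j_3y_3+\chi(y_1)$ satisfies $\tilde J-J=O(1)$ and $L\tilde J=O(e^{-b})$. Apply It\^o's formula to $\tilde J$.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $A$ be an attracting face or a stable expanding orbit. Every open cone $U'\supset D_A$ contains an open cone $U\supset D_A$ with the following property. From $y\in U$, with probability at least $1-Ce^{-c|y|}$,
\[
 Y(t)\in U'\quad\text{and}\quad|Y(t)|\ge c(|y|+t)\qquad\text{for all }t .
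\]
The same holds for $\hat Y$ and an exit of a square, with $|\hat y|$ in place of $|y|$, as long as the frozen coordinate satisfies $\epsilon_jY_j\ge C|\hat Y|$.
\end{lemma}

\begin{proof}
The set $D_A$ attracts nearby directions uniformly, by Lemma~\ref{lem:local} or because $\lambda'<\lambda$. So we can choose $U$ and $T$ such that every fluid path from a unit vector of $\bar U$ stays in $U'$ on $[0,T]$ and ends in $U$ with norm greater than $2$. Apply Corollary~\ref{cor:wop} at the successive scales, which are at least $2^k|y|$, and sum the probabilities of failure. The planar case is identical.
\end{proof}

\subsection{Passage near a branching axis}

Let $F$ be a branching square and $E$ an ergodic edge of $F$ that is not an exit. We may assume that $F\subset\{x_3=0\}$ and $E\subset\{x_2=x_3=0\}$, so that $v_{E,2}>0$. For a large constant $Q$, put
\[
 I_{l,b}=\{\hat y: y_1=0,\ -3Qb\le y_2+l\le0\}.
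\]

\begin{lemma}\label{lem:entry}
Let $l\ge0$ and $b\ge1$. Suppose that the starting point satisfies
\[
 y_2+l\le-Qb,\qquad |y_1|\le|y_2+l|/(2Q),\qquad -\infty\le y_3\le-C|\hat y| .
\]
With probability at least $1-Ce^{-cb}$, the process $\hat Y$ reaches $I_{l,b}$ within time $O(|\hat y|)$. Until then $Y_2+l\le-cb$, and $Y_3$ changes by $O(|\hat y|)$. The constants do not depend on $l$.
\end{lemma}

\begin{proof}
Consider the boxes $\{|y_1|\le b',\ -2Qb'\le y_2+l\le-Qb'\}$. At scale $b'$, a fluid path from such a box reaches the wall of $E$ in a time bounded independently of $Q$. For large $Q$, its second coordinate changes by at most $Q/8$ during this time. It then slides upwards and passes the level $-l/b'-3Q/4$.

While it slides, its occupation measure is $\pi_E$, which charges both signs of $y_1$. So, w.o.p.\ at scale $b'$ and uniformly in $l$, the process crosses $I_{l,b'}$ and reaches the box of size $b'/2$ within time $Cb'$.

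The starting point lies in a box of size $2^jb$ for some $j\ge0$. Iterate down to size $b$, and sum the times and the probabilities of failure.
\end{proof}

\begin{proposition}\label{prop:p}
For each exit $G$ of $F$, the function $h_G(y_1,y_2)$ has a limit $p(E,F,G)>0$ as $y_2\to-\infty$. The convergence is locally uniform in $y_1$, and the limit does not depend on $y_1$.
\end{proposition}

\begin{proof}
The function $h=h_G$ is bounded and harmonic for the diffusion on $F$. Put $\bar h=\limsup_{y_2\to-\infty}h(0,y_2)$. Lemma~\ref{lem:entry} with $l=|y_2|/2$ and large $b$ gives $\limsup_{y_2\to-\infty}h(y_1,y_2)\le\bar h$ for every $y_1$.

Choose $l_k\to\infty$ with $h(0,-l_k)\to\bar h$. By interior elliptic estimates, a subsequence of the translates $h(y_1,y_2-l_k)$ converges locally uniformly to a solution of the limiting elliptic equation. This solution attains its maximum $\bar h$ at the origin, so it is constant.

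Therefore $h\to\bar h$ uniformly on $I_{l_k,b}$ for each fixed $b$. Another application of Lemma~\ref{lem:entry} gives $\limsup_{y_2\to-\infty}|h-\bar h|\le Ce^{-cb}$. Let $b\to\infty$ to obtain the limit. Finally, for large $b$ the same lemma gives $\bar h\ge\frac12\min_{I_{0,b}}h>0$.
\end{proof}

Let $\beta$ be a connection that arrives at $F$ through $E$. Choose $q_\beta$ such that $\rho_\beta q_\beta$ is an interior point of its last segment. For $y$ in a narrow open cone $U_\beta$ around $q_\beta$, the fluid path from $y$ joins the wall and reaches the axis at a point $r_\beta(y)e_F$. The function $r_\beta$ is a first integral, and $r_\beta(q_\beta)=1$.

Start the process at $y\in U_\beta$ and put $r=r_\beta(y)$. The fluid path from $y/r$ continues along one of the branches $\beta'$ of $F$. Follow it up to $\rho_{\beta'}q_{\beta'}$ if $\beta'$ is a connection, and for a short fixed time otherwise.

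We say that the process makes a \emph{regular step with outcome $\beta'$} if $Z^r$ stays within a small fixed distance of this path. If $\beta'$ is a connection, we also require that the endpoint $y'$ lie in $U_{\beta'}$ and satisfy
\begin{equation}\label{eq:step}
 |r_{\beta'}(y')-\rho_{\beta'}r|\le r^{3/4}.
\end{equation}
The step ends at a stopping time at most $Cr$, when an outcome is established or all have become impossible.

\begin{proposition}\label{prop:step}
Uniformly in $y\in U_\beta$, the step is irregular with probability at most $Ce^{-r^{1/4}}$. As $r\to\infty$, the outcome $(F,G)$ has probability $p(E,F,G)+o(1)$.
\end{proposition}

\begin{proof}
Closeness to one of the fluid paths holds w.o.p. Shortly before the fluid path reaches the axis, the process satisfies the hypotheses of Lemma~\ref{lem:entry}, with $Y_3$ close to $-r$.

Fix $\eta>0$, and take first $b$ and then $l$ large. With probability at least $1-\eta$ the process reaches $I_{l,b}$ with $Y_3\le-r/2$, and $h_G$ is within $\eta$ of $p(E,F,G)$ on this segment.

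For the diffusion on $F$, we have $\hat Y(t)/t\to\hat v_G$ with probability $h_G$. So at a large fixed time it is far out in the trapping cone of $G$, with probability at least $h_G-\eta$. The law on a bounded time interval depends continuously on $x\in\X$. Hence the same holds for our process up to $o(1)$, uniformly over the compact set $I_{l,b}$. Lemma~\ref{lem:trap} then carries it along the exit $G$ to a distance of order $r$. The lower limit of the probability of $(F,G)$ is thus at least $p(E,F,G)$. These numbers sum to $1$, so the probabilities converge.

To prove \eqref{eq:step}, take $l=0$ and $b=r^{1/2}$. Outside an event of probability $Ce^{-cb}$, the step has three parts.
\begin{itemize}
\item The process reaches $I_{0,b}$ with $Y_2\le-cb$ throughout, by Lemma~\ref{lem:entry}.
\item In time $O(b)$ and with displacement $O(b)$, it enters the trapping cone of an exit at distance at least $b$ from the axis. This is Corollary~\ref{cor:wop} at scale $b$.
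\item It follows that exit with all its frozen coordinates at least $cb$ in absolute value, by Lemma~\ref{lem:trap}. It then follows the rest of $\beta'$ at distance at least $cr$ from the axes.
\end{itemize}
Continue $r_{\beta'}/\rho_{\beta'}$ backwards along $\beta'$ as a first integral. Both this function and $r_\beta$ are Lipschitz and equal $|y_3|$ on the initial axis. So the value of the first at the end of the second part is within $O(b)$ of the value of $r_\beta$ at its beginning.

Cut the other two parts into a bounded number of intervals on which Lemma~\ref{lem:integral} applies. The martingales are at most $r^{2/3}$ outside an event of probability $Ce^{-cr^{1/3}}$. This gives \eqref{eq:step}.
\end{proof}

\subsection{Evolution near an unstable orbit}

Consider an orbit with $1<\lambda<\lambda'$, and let $\Sigma$ be a wall that it crosses. Write points of $\Sigma$ as $we+ue'$, where $e\in\Sigma$ and $e'$ are eigenvectors of $M$ for $\lambda$ and $\lambda'$. Put $\Sigma_\delta=\{|u|\le\delta w\}$.

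\begin{lemma}\label{lem:orbit}
Fix $n$, and then a sufficiently small $\delta$. Start in $\Sigma_\delta$. W.o.p.\ at scale $w$, the process makes $n$ turns close to the orbit in time $O(w)$ and then hits $\Sigma$ at a point with coordinates
\[
 w'=\lambda^n(w+\sqrt w\,\zeta),\qquad u'=(\lambda')^n(u+\sqrt w\,\xi).
\]
Here $\pp\{|\zeta|+|\xi|>t\}\le C_ne^{-c_nt^2}$. As $w\to\infty$, every limit law of $\xi$ is centered Gaussian with variance in $[c_0,1/c_0]$, where $c_0>0$ does not depend on $n$.
\end{lemma}

\begin{proof}
The first claim follows from Corollary~\ref{cor:wop}. Continue $u$ and $w$ along the $n$ turns as first integrals. Cut the time into finitely many intervals, on each of which the fluid path stays away from the axes and meets at most one wall. By Lemma~\ref{lem:integral}, $\sqrt w\,\xi$ and $\sqrt w\,\zeta$ are martingales with bounded integrands, up to $O(1)$. This gives the tail bound.

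Pass to a sequence along which $u/w$ converges. The fluid path spends no time on walls. So the quadratic variation of the martingale for $\xi$, divided by $w$, converges in probability to a constant. The martingale central limit theorem applies.

In turn number $k$, the continuation of $u$ has gradient of order $(\lambda')^{-k}$, and the turn lasts a time of order $\lambda^kw$. By Assumption~\ref{a2}, the limiting variance is comparable to $\sum_{k<n}\lambda^k(\lambda')^{-2k}$. This sum is bounded above and below independently of $n$.
\end{proof}

\section{Behavior near attractors}

For an attracting face or orbit $A$, let $U_A$ be the cone $U$ of Lemma~\ref{lem:trap} for a narrow $U'$. For an attracting class, let $U_A=\bigcup_{\beta\in A}U_\beta$.

\begin{proposition}\label{prop:attr}
Let $y\in U_A$ with $|y|$ large. With probability at least $\frac12$, the event $B_A$ occurs and the limit sets of $X(t)$ and $\mu_t$ are $S_A$ and $\Gamma_A$.
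\end{proposition}

\begin{proof}
\emph{Faces and orbits.} Almost surely each $\mathcal M_j(t)$ is $o(t)$, so every sequence of scales is typical for the sample path. On the event of Lemma~\ref{lem:trap}, every limit $z$ of $Z^R$ is a fluid path from the origin that stays in $\overline{U'}$ and satisfies $|z(t)|\ge ct$.

Such a path belongs to the family of $A$. For a face, it reaches $C_A$ within time $O(t_0)$ of any time $t_0>0$, and we let $t_0\to0$. For an orbit, it has made infinitely many turns before any positive time, and each turn contracts its angular distance to the orbit.

Since $\mu_R=m^R(1)$, the event $B_A$ occurs and all limit points lie in $\Gamma_A$. The set of limits $(z,m)$ is invariant under rescaling, so all of $\Gamma_A$ is attained.

\emph{Classes.} Iterate the steps of Proposition~\ref{prop:step}. Let $\beta_k$, $r_k$ and $t_k$ be the successive connections, scales and starting times. Since $\gamma_A>0$, there is $\alpha<0$ with $\spr(P_\alpha|_A)<1$. Let $f$ be the positive right eigenvector. For large $r_k$ and some $\vartheta<1$,
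\[
 \ee\bigl[f(\beta_{k+1})r_{k+1}^\alpha\mathbf 1_{\{\text{regular}\}}\bigm|\mathcal F_{t_k}\bigr]\le\vartheta f(\beta_k)r_k^\alpha .
\]
Apply Markov's inequality and sum over the first step at which a failure occurs. With probability tending to $1$ as $r_0\to\infty$, all steps are regular and $r_k\ge\sqrt{r_0}\,e^{ck}$ for all $k$. We work on this event.

By Corollary~\ref{cor:wop} and the Borel--Cantelli lemma, the rescaled path and occupation measure in step $k$ differ by $o(1)$ from the fluid ones. In particular $B_A$ occurs. The relative errors in \eqref{eq:step} are summable, so
\[
 r_k\sim\bar r\prod_{j=1}^k\rho_{\beta_j}\qquad\text{for some random }\bar r>0 .
\]
Thus $t\mu_t$ differs by $o(t)$ from the occupation measure of a single fluid path with itinerary $(\beta_k)$, at the corresponding time. Since $\gamma_A>0$, the class has a loop along which the product of the $\rho_\beta$ exceeds $1$. Repeating this loop continues the fluid path backwards to the origin. Hence all limit points of $\mu_t$ lie in $\Gamma_A$.

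Conversely, fix a path of the family, a time $t$ and $\eta>0$. Choose a time at most $\eta t$ at which the path is on the ray of some $q_\beta$. Its scale there is $O(\eta t)$. Between that time and $t$ it follows a finite word of connections.

The sequence $r_ke^{-ck/2}$ tends to infinity, so it sets infinitely many records. At these indices $t_k\le Cr_k$, with $C$ independent of $\eta$. Since the class is finite and irreducible, we may wait a bounded number of steps after each record for the connection $\beta$, and the inequality persists with a larger $C$.

The conditional probability that $\beta$ and then the whole word follow a record is bounded below. By the conditional Borel--Cantelli lemma this happens infinitely often. Each occurrence brings the empirical measure within $O(\eta)+o(1)$ of $m(t)/t$. So all of $\Gamma_A$ is attained.

\emph{Limit points of $X$.} On $B_A$ they all lie in $S_A$. An ergodic face met by the family lies in the support of a measure in $\Gamma_A$, so it consists of limit points. A crossing edge met by the family is traversed infinitely often, so the same holds by continuity of paths.

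At every passage near a branching square, the process reaches $I_{0,b}$ with probability bounded below, for a fixed large $b$. By ellipticity it then comes near any given point of the square with probability bounded below. The conditional Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Hitting-time estimates}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Let $0<\alpha<\kappa$. For large $R_0$, the hitting time $\tau$ of
\[
 \mathcal T=\{|y|\le R_0\}\cup\bigcup_{A\in\cA}U_A
\]
satisfies $\ee^y\tau^\alpha\le CV(y)$ for $y\notin\mathcal T$. Here $|y|^\alpha\le V(y)\le C|y|^{\alpha+1}$, and $V(y)=|y|^\alpha$ outside a narrow cone $N^*$ around $\cU$.
\end{proposition}

\begin{proof}
We construct $V$ and, for each $y\notin\mathcal T$, a stopping time $\tau_y\le C|y|$ such that
\begin{equation}\label{eq:drift}
 \ee^y\bigl[V(Y(\tau_y));\,Y(\tau_y)\notin\mathcal T\bigr]\le\tfrac12V(y).
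\end{equation}
Iterate these stages until one ends in $\mathcal T$. Since $V\ge1$, this happens almost surely. The duration of stage $k$ has $\alpha$-th moment at most $C2^{-k}V(y)$. Subadditivity for $\alpha\le1$, or Minkowski's inequality for $\alpha>1$, then gives the claim.

All stopping times below are truncated at $C|y|$. By the Cauchy--Schwarz inequality, an event of probability $O(e^{-|y|^{1/4}})$ contributes $o(1)$ to \eqref{eq:drift}. We disregard such events.

\emph{Step 1: the section of an unstable expanding orbit.} Choose $\theta<1$ with $\alpha<\theta\kappa$. Then $\vartheta=\lambda^{\alpha+\theta}(\lambda')^{-\theta}<1$. On $\Sigma$, put
\[
 V_*=w^{\alpha+\theta}\bigl(|u|+\sqrt w\bigr)^{-\theta}.
\]
Let $t=u/\sqrt w$. After the $n$ turns of Lemma~\ref{lem:orbit}, the function $V_*$ is multiplied by at most
\[
 C\vartheta^n\Bigl(\frac{|t|+1}{|t+\xi|+c_n}\Bigr)^\theta ,
\]
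where $c_n>0$ and $C$ does not depend on $n$.

As $w\to\infty$, the upper limit of the expectation of the last factor is bounded independently of $n$. Along sequences with bounded $t$, this follows from the Gaussian limit, because $\theta<1$. Along sequences with $|t|\to\infty$, it follows from the tail bound. We can therefore fix $n$, and then $\delta$, so that the expectation of $V_*$ is reduced by a factor of $4$ for large $w$. We also take $\delta$ so small that the sets $\Sigma_\delta$ meet $\cK$ only at the origin.

\emph{Step 2: the rest of a neighborhood of $\cU$.} Let $N\supset\cU$ be a narrow open cone, and let $N^*$ be its union with the sets $\Sigma_\delta$. We choose $N$ so that:
\begin{itemize}
\item $\overline{N^*}$ meets $\cK$ only at the origin;
\item fluid paths from the part of $\bar N$ near an orbit next meet its wall $\Sigma$ in $\Sigma_{\delta/2}$;
\item fluid paths from unit vectors of $\bar N$ near a spiral axis are outside $\overline{N^*}$ at a small fixed time.
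\end{itemize}
The last condition can be met by Lemma~\ref{lem:local}(ii). Define
\[
 V=C_1V_*\ \text{ on each }\Sigma_\delta,\qquad V=|y|^{\alpha+1}\ \text{ on the rest of }N^*,\qquad V=|y|^\alpha\ \text{ elsewhere}.
\]
Here $C_1$ is so large that $C_1V_*\ge|y|^\alpha$ when $|u|\le w$ and $w\geq 1$.

Step 1 gives \eqref{eq:drift} on $\Sigma_\delta$. From the rest of $N^*$, the process reaches $\Sigma_\delta$ or leaves $N^*$ in time $O(|y|)$, w.o.p. At that moment $V=O(|y|^{\alpha+1/2})$, which again gives \eqref{eq:drift}.

\emph{Step 3: the complement of $N$.} Fix a unit vector $z_0\notin N$. At most two fluid paths leave $z_0$ before meeting a branching axis, and after that they follow branches. Stop a path when one of the following happens:
\begin{itemize}
\item it is inside a cone $U_A$;
\item it has norm at most $\eta$ and is outside $\overline{N^*}$;
\item it reaches the ray of $q_\beta$ on its $n'$-th connection $\beta$, and none of its connections lies in an attracting class.
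\end{itemize}
By Lemma~\ref{lem:PB} every path is stopped, so we obtain a finite tree. All its leaves end in some $U_A$ or outside $\overline{N^*}$. For $y/|y|$ near $z_0$, the process $Z^{|y|}$ follows one of the leaves w.o.p., and we let $\tau_y$ be the corresponding time.

We need no information about the first choice of a branch. Each later choice is made with the probabilities of Proposition~\ref{prop:step}, up to $o(1)$. So the left side of \eqref{eq:drift} is at most
\[
 \bigl(2\eta^\alpha+C(z_0)\|\tilde P_\alpha^{\,n'-1}\|+o(1)\bigr)|y|^\alpha ,
\]
where $\tilde P_\alpha$ is $P_\alpha$ with the attracting classes deleted. Since $\alpha<\kappa$, we have $\spr\tilde P_\alpha<1$. Small $\eta$ and large $n'$ therefore give \eqref{eq:drift} for large $y$ in a cone around $z_0$. Finitely many such cones cover the complement of $N$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
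Suppose that $\cA=\emptyset$ and $\alpha>\kappa$. Let $K$ be a ball centered at the origin, and put $H=\sup_{t\le\tau_K}|Y(t)|$. Then $\ee^yH^\alpha=\infty$ and $\ee^y\tau_K^\alpha=\infty$ for every $y\notin K$.
\end{proposition}

\begin{proof}
From a point of large norm $h$, the process needs time at least $ch$ to reach $K$ with probability at least $\frac12$. So it suffices to treat $H$. By ellipticity, any open set outside $K$ is reached before $K$ with positive probability. We may therefore choose the starting point in a convenient open set. The process is recurrent by Proposition~\ref{prop:upper}.

Suppose first that $\kappa$ is attained by a class $\cC$. Then $\spr(P_\alpha|_\cC)>1$; let $f$ be the positive right eigenvector. Consider $f(\beta_k)r_k^\alpha$ along successive steps. Set it to zero after the first step that is irregular or leaves $\cC$, and freeze it once $r_k\le r_*$.

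For large $r_*$ this is a submartingale bounded by $CH^\alpha$. By recurrence it is eventually zero or frozen. If $\ee H^\alpha$ were finite, dominated convergence would give $r_0^\alpha\le Cr_*^\alpha$. This is false for large $r_0$.

Now suppose that $\kappa$ is attained by an orbit, so that $\lambda'=\lambda^{\kappa+1}$. Fix a small $\eta>0$ and group the turns into blocks of $n$. Start in the window $\{|u|\le\sqrt w\}$ with $w$ large. By the Gaussian limit in Lemma~\ref{lem:orbit}, a block ends in the window, with $|w'/(\lambda^nw)-1|\le w^{-1/4}$, with probability at least
\[
 c\lambda^{n/2}(\lambda')^{-n}.
\]
Here $c$ does not depend on $n$. For large $n$, this bound is at least $\lambda^{-n(\kappa+1/2+\eta)}$. So the process is still in the window after $j$ blocks, at a scale $w\asymp \bar w=\lambda^{nj}$, with probability at least $c\bar w^{-\kappa-1/2-\eta}$.

Given this, with probability at least $\frac12$, every later block that starts in $\Sigma_\delta$ satisfies the conclusion of Lemma~\ref{lem:orbit} with $|\xi|+|\zeta|\le w^\eta$. After $i$ further blocks we then have
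\[
 w\asymp\lambda^{ni}\bar w,\qquad|u|\le C(\lambda')^{ni}\bar w^{1/2+\eta}.
\]
The process thus stays in $\Sigma_\delta$ while $\lambda^{ni\kappa}\le c\bar w^{1/2-\eta}$, and $H\ge c\bar w^{1+(1/2-\eta)/\kappa}$. Consequently
\[
 \ee H^\alpha\ge c\,\bar w^{\,\alpha(1+(1/2-\eta)/\kappa)-\kappa-1/2-\eta}.
\]
At $\eta=0$ the exponent is $(\alpha/\kappa-1)(\kappa+\frac12)>0$. Take $\eta$ small and let $j\to\infty$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}

\subsection{Case I}

Let $B$ be the event that, for some $A\in\cA$, the event $B_A$ occurs with limit sets $S_A$ and $\Gamma_A$. It is invariant under time shifts. By Proposition~\ref{prop:attr} and ellipticity on the ball, $\pp^y(B)$ is bounded below on $\mathcal T$. By Proposition~\ref{prop:upper}, the process visits $\mathcal T$ at arbitrarily large times. L\'evy's zero-one law gives $\pp^{Y(t)}(B)\to\mathbf 1_B$, so $\pp(B)=1$.

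The events $B_A$ are disjoint because the sets $D_A$ are. Each has positive probability by ellipticity and Proposition~\ref{prop:attr}. Finally, $\int\ell\,dm(t)=z(t)$ for a fluid path from the origin. For an orbit or a class the direction of $z$ varies, so $\Gamma_A$ has more than one point.

\subsection{Cases II and III}

If $\cA=\emptyset$, then $\mathcal T=K$. Propositions \ref{prop:upper} and \ref{prop:lower} give recurrence and the statement about moments.

A recurrent elliptic diffusion has dense trajectories. It has an invariant probability measure exactly when balls have finite mean hitting times. In that case the measure has a positive density and the empirical measures converge to it almost surely \cite[Chapter~4]{Kha}. This proves case II, and null recurrence in case III.

Limit points of $\mu_t$ are invariant, as in the proof of Proposition~\ref{prop:fluid}. In case III they are therefore concentrated on $\partial\X$. It remains to prove that $\mu_t$ does not converge.

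Let $T_R$ be the exit time from the ball of radius $R$. We claim that
\begin{equation}\label{eq:linear}
 \sup_{|y|\le R}\ee^y[\tau_K\wedge T_R]\le CR .
\end{equation}
From outside $N^*$, Proposition~\ref{prop:upper} and Markov's inequality show that $K$ is reached within time $CR$ with probability at least $\frac34$. From $N^*$, follow the stages in Steps 1 and 2 of its proof. The scale grows geometrically while they end in $\Sigma_\delta$, and their probabilities of failure have a small sum. So, with probability at least $\frac34$, the process leaves $N^*$ or the ball, or reaches $K$, within time $CR$. The Markov property now gives \eqref{eq:linear}.

Put $q_j=\pp^y\{H\ge2^j\}$ for a fixed $y$ with $|y|=2R_0$. By Harnack's inequality, other points of this sphere give comparable numbers. By \eqref{eq:linear}, an excursion from the sphere, stopped at $K$ or at radius $2^k$, has mean duration at most $C\sum_{j\le k}2^jq_j$. The time to go from $K$ back to the sphere has bounded mean. The mean number of excursions needed to reach radius $2^k$ is at most $C/q_k$. Therefore
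\[
 \ee^yT_{2^k}\le\frac C{q_k}\sum_{j\le k}2^jq_j .
\]

Take $\kappa<\alpha<\alpha'<1$. Proposition~\ref{prop:lower} gives $\sum_j2^{\alpha j}q_j=\infty$, so $2^{\alpha'j}q_j$ is unbounded. At each index $k$ where it sets a record, $\sum_{j\le k}2^jq_j\le C2^kq_k$, and hence $\ee^yT_{2^k}\le C2^k$.

By Fatou's lemma, $\limsup_{t\to\infty}|Y(t)|/t>0$ almost surely. By recurrence, this holds from every starting point, and the lower limit is $0$. Since $Y(t)/t=\int\ell\,d\mu_t+o(1)$, the measures $\mu_t$ do not converge. \qed

\section{Proofs of Theorems \ref{thm:ex} and \ref{thm:faces}}

In both examples $s$ is the identity matrix, and faces are named by their sign vectors. We prescribe the velocities as follows. Start with the multilinear interpolation $\ell$ of the vertex velocities. Adding a bump function near an interior point of an ergodic edge to a frozen component of $\ell$ changes the velocity of that edge at will. It affects neither the vertices nor the other edges. Then do the same for the ergodic squares.

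\subsection{An unstable hexagon}

The map $\mathsf R(z)=(-z_2,-z_3,-z_1)$ has order $6$. It moves the vertex $O=(+,-,-)$ around a hexagon that omits $(+,+,+)$ and $(-,-,-)$. For a parameter $h>0$, put
\[
 v_{\mathsf R^kO}=\mathsf R^k(-h,\ 1,\ -4-2h),
\]
and give each omitted vertex $G$ the velocity $-\epsilon(G)$.

The hexagon is a circuit, and the other six edges are sliding. Give each of them the velocity $-\epsilon(G)$ as well. Every square has two sources, two saddles and no exit, so it is ergodic. Give it the velocity $-\epsilon(G)$ too. There is no attracting face, no branch and no other circuit.

A path that enters the octant of $O$ at $(p,-q,0)$ and follows the hexagon leaves it at $\mathsf R(p',-q',0)$, where
\[
 \binom{p'}{q'}=B\binom pq,\qquad B=\begin{pmatrix}0&4+2h\\1&-h\end{pmatrix}.
\]
Hence $M=B^6$. The eigenvalues of $B$ are $2$ and $-(2+h)$, with eigenvectors $(2+h,1)$ and $(-2,1)$. Only the first lies in the quadrant. So there is exactly one orbit, with $\lambda=2^6$ and $\lambda'=(2+h)^6$. It is unstable and expanding. Thus $\cA=\emptyset$ and
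\[
 \kappa=\log_2(1+h/2),
\]
which takes every positive value.

This description depends only on strict inequalities between continuous functions of the velocities. It remains to check that the velocities are continuous under uniform convergence of $(\ell,a)$. This is clear for vertices. We treat edges next and squares last, so that by Theorem~\ref{thm:2d} the face $F$ under consideration remains ergodic.

The perturbed measures $\pi_F$ satisfy \eqref{eq:zero} for polynomials, for the $\phi_i^\pm$ and for the $\psi_O$. On each of these functions the perturbed generators converge uniformly. Every weak limit of the measures is therefore invariant and satisfies the hypotheses of Lemma~\ref{lem:balance}. So it equals $\pi_F$. This proves part 1 of Theorem~\ref{thm:ex}.

\subsection{A branching network}

Let $c_+=7$ and $c_-=3/2$. For $\epsilon=\pm1$, prescribe the velocities
\[
\begin{array}{c|cccc}
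 \text{vertex}&(\epsilon,+,-)&(\epsilon,+,+)&(\epsilon,-,+)&(\epsilon,-,-)\\\hline
 \text{velocity}&(\epsilon,1,1)&(\epsilon,-1,1)&(\epsilon,-1,-1)&(-6\epsilon,1,-c_\epsilon)
\end{array}
\]
The only ergodic edge is $E=(0,-,-)$, and we put $v_E=(0,1,1)$. The only ergodic square is $(0,-,0)$, and we give it the velocity $(0,1,0)$. No face is attracting.

The only circuits bound the squares $(\epsilon,0,0)$. Their return maps are
\[
 (|z_1|,|z_3|)\mapsto(|z_1|-3|z_3|,\ c_\epsilon|z_3|),
\]
so these squares are spiral and there are no orbits.

The other three squares are branching. All their branches enter the wall of $E$ and then reach the ergodic axis or the axis of $F=(0,0,-)$. The two branches of $F$ are
\[
 (0,0,-1)\to(\epsilon,1,0)\to(2\epsilon,0,1)\to(3\epsilon,-1,0)\to\Bigl(0,-\frac12,-\frac{c_\epsilon}2\Bigr)\to\Bigl(0,0,-\frac{c_\epsilon-1}2\Bigr).
\]
They form the only class. It is closed, with $\rho_+=3$ and $\rho_-=1/4$. If $p$ is the probability of the branch with $\epsilon=1$, then
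\[
 \gamma=p\ln3-(1-p)\ln4,\qquad \spr P_1=3p+(1-p)/4 .
\]
We are in case I if $p$ is close to $1$, in case II if $p$ is close to $0$, and in case III if $p=\frac12$.

For $k\in\R$, add to $\ell_1$ the function
\[
 x_2(1-x_3)\Bigl(\tanh\frac{y_1+k}2-\tanh\frac{y_1}2\Bigr).
\]
It is smooth on $\X$ and vanishes on every ergodic boundary face. So it changes neither their measures nor their exponents. On $F$ we now have
\[
 \ell_1=x_2\tanh\frac{y_1+k}2-6(1-x_2)\tanh\frac{y_1}2,\qquad \ell_2=1 .
\]
By symmetry $p=\frac12$ for $k=0$, and changing the sign of $k$ replaces $p$ by $1-p$. It suffices to show that $p\to1$ as $k\to\infty$.

The process $Y_2$ is a Brownian motion with unit drift, independent of $W_1$. If $y_2\le0$ and $|y_1|\ge2$, the drift $\ell_1$ points towards $0$ and has size at least $1$. Start at $(0,y_2)$ with $y_2<0$, condition on $Y_2$, and compare with a reflected Brownian motion with drift. This shows that the law of $Y_1$ when $Y_2$ first reaches $0$ is tight, uniformly in $k$ and $y_2$.

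On compact sets and bounded time intervals, the diffusion converges as $k\to\infty$ to the one with the first hyperbolic tangent replaced by $1$. For that diffusion both coordinates tend to $+\infty$ almost surely. Finally, $\ell_1\ge\frac12$ on $\{y_1\ge2,\ y_2\ge5\}$ for all $k\ge0$. Once both coordinates are large, they therefore tend to $+\infty$ with probability close to $1$, uniformly in $k\ge0$. Thus $p\to1$, which proves part 2. \qed

\subsection{Attracting faces in arbitrary dimension}

We prove Theorem~\ref{thm:faces} by steering the process towards a trajectory on $F$. Let $I$ be the set of free coordinates, and let $s_I$ consist of the corresponding rows of $s$. Let $\bar X$ be the solution started at a fixed point of $F$. Its empirical measures converge almost surely to $\pi_F$. Choose a smooth $\chi\ge0$ with compact support in $F$ and $\int\chi\,d\pi_F=1$.

Let $X'$ start in $\X^\circ$ and solve the equation with $dW$ replaced by $dW+u\,dt$, where
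\[
 u=-\Lambda\chi(\bar X)s_I(X')^{+}\Delta,\qquad \Delta=Y'_I-\bar Y_I .
\]
Here $s_I^+=s_I^{\mathsf T}(s_Is_I^{\mathsf T})^{-1}$, and $u=\Delta=0$ if $I$ is empty. Put $\delta=\max_{j\notin I}|X'_j-\bar X_j|$. While $\delta$ and $|\Delta|$ are small, the control is well defined and $|u|\le C|\Delta|$. It\^o's formula gives, with $C_0$ independent of $\Lambda$,
\[
 d|\Delta|^2\le\bigl((C_0-2\Lambda\chi(\bar X))|\Delta|^2+C_0\delta^2\bigr)dt+d(\text{local martingale}).
\]

Fix $c=\frac12\min_{j\notin I}|v_{F,j}|$ and $\Lambda=(C_0+c)/2$, and put $\Psi(t)=\int_0^t(2\Lambda\chi(\bar X)-C_0)\,dt'$. Then $\Psi(t)/t\to c$. For large $C_1$, with probability at least $\frac34$, the following hold for all $t$ and all $j\notin I$:
\[
 |\Psi(t)-ct|\le C_1+\frac{ct}2,\qquad
 \Bigl|\int_0^t\ell_j(\bar X)\,dt'-tv_{F,j}\Bigr|+\Bigl|\int_0^ts_j(X')\,dW\Bigr|\le C_1+ct .
\]
The constant $C_1$ does not depend on $X'(0)$ or on the control.

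Fix a small $\eta>0$. Switch off the control at the first time $T$ at which one of these bounds fails, or $e^\Psi|\Delta|^2\ge\eta^2$, or $\delta\ge\eta^2e^{-ct}$. Before $T$ we have $e^\Psi\delta^2\le\eta^4e^{C_1-ct/2}$. So, for a suitable $C$, the process $e^\Psi|\Delta|^2+C\eta^4e^{-ct/2}$ is a nonnegative supermartingale up to $T$. If $|\Delta(0)|<\eta^2$, the second cause of stopping has probability $O(\eta^2)$.

Before $T$ we also have $|\Delta|^2\le\eta^2e^{C_1-ct/2}$. Hence $\int_0^T(|X'-\bar X|+|u|)\,dt\le C$, and
\[
 \epsilon_jY'_j(t)\ge\epsilon_jY'_j(0)+ct-C\qquad(j\notin I).
\]
This excludes the third cause if $X'(0)$ is close enough to $F$. Thus $T=\infty$ with probability at least $\frac12$, for an open set of starting points. On this event $|X'-\bar X|\to0$. So the empirical measures of $X'$ converge to $\pi_F$, which has support $\bar F$, and the limit set of $X'$ is $\bar F$.

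The integral $\int_0^T|u|^2\,dt$ is bounded by a constant. By Girsanov's theorem, the same conclusions hold with positive probability for the uncontrolled process. Ellipticity in $\X^\circ$ extends this to all starting points. \qed

\section{Discussion}

\subsection{Higher dimensions and nonhyperbolic cases}

Take the product of the null recurrent hexagon example with independent positive recurrent diffusions on $[0,1]$ that have repelling endpoints. The result is a null recurrent diffusion with hyperbolic faces in any dimension $d\ge3$. Hyperbolicity of the faces therefore does not reduce the alternatives to transience and positive recurrence in any of these dimensions.

Lemma~\ref{lem:PB} rests on the Jordan curve theorem and has no counterpart for $d\ge4$. For random walks in orthants of arbitrary dimension, Gamarnik \cite{Gam} proved that stability is undecidable. We have no such theorem for diffusions.

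Each of Assumptions \ref{a3}--\ref{a6} excludes an exact coincidence. We do not treat these critical cases, and we have not proved that the assumptions hold on a dense set of coefficients. In case III we have not identified the exact set of limit points of $\mu_t$.

\subsection{Connections with the existing work}\label{sec:existing}

The closest work is \cite{BRY}, whose two-dimensional theorem we use on the squares. The corrector in Lemma~\ref{lem:integral} is of the kind used there, following Freidlin and Koralov. Hening, Nguyen and Schreiber \cite{HNS} classified dissipative stochastic Kolmogorov systems with three species. Their boundary consists of three quadrants that meet at a corner. Their classification contains one cycle, of rock-paper-scissors type, and no branching attractor or null recurrent phase.

The standard sufficient condition for persistence \cite{Ben,HN} asks that every invariant measure on the boundary have a positive invasion rate. The hexagon example with $h>2$ shows that it is not necessary, even on an open set. Indeed, the orbit gives a measure $\nu=m(t)/t$ with $\int L\phi_i^\pm\,d\nu=\max(\pm z_i(t),0)/t\ge0$ for all six functions, although the diffusion is positive recurrent.

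Convergence to a face with positive probability is known when the faces of its boundary are repelling within it \cite{HN}. General extinction criteria based on average Lyapunov functions are given in \cite{FS,NN}; they impose a sign condition on all invariant measures of the extinction set. Theorem~\ref{thm:faces} involves only $\pi_F$. Its proof is an asymptotic coupling in the spirit of \cite{HMS}. A coupling of interior and boundary trajectories was used for two species in \cite{NY}.

Induced velocities on faces, and Markov chains of scattering probabilities, were introduced for random walks in orthants; see \cite{Mal,IM,FMM}. Our quantities $\gamma_\cC$ and $\ln\spr P_1$ are the analogs of the Lyapunov exponent and the free energy of \cite{Mal}. Null recurrence caused by scattering appears for walks in $\mathbb Z_+^4$ in \cite{IM}. Bramson \cite{Br99,Br11} found positive recurrent queueing networks and reflecting Brownian motions that have a divergent fluid path. The hexagon example with $h>2$ is a phenomenon of the same kind.

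Return matrices are the transition matrices of deterministic heteroclinic theory; see, for example, \cite{GC}. Polygons of time averages for deterministic heteroclinic cycles go back to Gaunersdorfer \cite{Gau}.

\end{document}
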